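\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ex}[theorem]{Example}
\DeclareMathOperator{\Ue}{U}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tor}{Tor}
\newcommand{\g}{\mathfrak g}\newcommand{\kk}{\mathfrak k}\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}\newcommand{\OO}{\mathcal O}\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Annihilators of $(\g,\kk)$-modules and invariant Lagrangian subvarieties}
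\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra and let $\kk\subset\g$ be the Lie algebra of a connected algebraic subgroup $K$. A {\it $(\g,\kk)$-module} is a $\g$-module on which $\kk$ acts locally finitely.

We determine which primitive ideals of $\Ue(\g)$ are annihilators of such modules. For an integral central character the answer depends only on the nilpotent orbit attached to the ideal: it is necessary and sufficient that this orbit contain a $K$-stable conic Lagrangian subvariety. For an arbitrary central character (and a locally nilpotent action of the unipotent radical of $\kk$) the answer is given in terms of $K$-orbits on the flag variety. For reductive $K$ we also describe the annihilators of simple modules in the Hecke algebra of the pair. This description contains Duflo's theorem and Harish-Chandra's subquotient theorem as special cases, and it gives a Duflo theorem for $\Ue(\g)^K$.

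{\bf Key words:} $(\g,\kk)$-modules, primitive ideals, Lagrangian subvarieties, holonomic modules.

{\bf AMS subject classification.} 14F10, 17B08, 17B35, 22E47.
\end{abstract}
\maketitle

\section{Introduction}
The annihilators of simple $(\g,\kk)$-modules are classically understood in two cases. If $\kk$ is a Borel subalgebra then every primitive ideal occurs~\cite{D}. If $\kk$ is symmetric then the ideals which occur can be read off from a representation of the Weyl group~\cite{BV}, and for integral central characters this representation is realized on Lagrangian cycles~\cite{Ta,R}. In both cases $K$ has finitely many orbits on the flag variety, so all simple $(\g,\kk)$-modules are holonomic and can be listed.

For a general pair there is no such list. Simple modules need not be holonomic~\cite{St}, and even the classification of the admissible ones is the main open problem of the subject~\cite{PZ}. Still, the annihilator controls important properties of a module. Penkov and Serganova proved that it determines whether a simple $(\g,\kk)$-module is bounded~\cite{PS}. Petukhov proved that such a module is bounded exactly when the nilpotent orbit attached to its annihilator is $K$-coisotropic~\cite{P2}. These results take the existence of the module as given.

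In this article we solve the existence problem. We show that a primitive ideal with integral central character is the annihilator of a simple $(\g,\kk)$-module if and only if its orbit contains a $K$-stable conic Lagrangian subvariety. Here $\kk$ is any algebraic subalgebra. We also give a criterion for arbitrary central characters, and a subquotient theorem which applies to modules with infinite multiplicities.

The first step is to replace an arbitrary module by a holonomic one with the same annihilator. It combines three known ideas. One is to apply the Zuckerman functor to a bimodule, as Kitagawa did to prove that there are finitely many simple admissible $(\g,K)$-modules with a given central character~\cite[Subsection~7.8]{Ki}. The others are the generic nonvanishing of $\n$-coinvariants~\cite{BB2} and the use of a minimal two-sided ideal, familiar from the theory around Duflo's theorem~\cite{Ja,G2}. The second step adapts the method of~\cite{BV,Ta,R} to groups with infinitely many orbits.

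\section{Definitions}\label{Sdef}
The ground field is $\mathbb C$. We put $U:=\Ue(\g)$ and denote by $G$ the simply connected group of $\g$.

\subsection{$(\g,\kk)$-modules}
Let $K$ be a connected linear algebraic group with a homomorphism $K\to G$ which has finite kernel and identifies ${\rm Lie}\,K$ with $\kk$. Passing to a finite cover, we assume that the quotient of $K$ by its radical is simply connected.

Let $\chi$ be a character of $\kk$. A $\g$-module is a {\it $(\g,K,\chi)$-module} if the operators $y-\chi(y)$, $y\in\kk$, are the differential of a rational action of $K$. This class is closed under subquotients, direct sums and tensoring with finite-dimensional $\g$-modules. We call $\chi$ {\it toral} if it vanishes on the Lie algebra of the unipotent radical of $K$. For reductive $K$ this is no condition.

Every simple $(\g,\kk)$-module $M$ is a $(\g,K,\chi)$-module for some $\chi$. Indeed, by Lie's theorem a simple $\kk$-submodule $V\subset M$ is a $K$-module twisted by a character, and $M$ is a quotient of the $\kk$-module $U\otimes V$.

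\subsection{Associated varieties}
We denote by $\Var(M)\subset\g^*$ the associated variety of a finitely generated module $M$. If $I$ is a primitive ideal then $\Var(U/I)$ is the closure of a nilpotent orbit $\OO_I$~\cite{Jo}. A {\it conic Lagrangian subvariety} of a nilpotent orbit $\OO$ is a closed irreducible subvariety of $\OO$ which is stable under dilations and whose smooth locus is Lagrangian. If it is $K$-stable then it lies in $\kk^\bot$, because the symplectic product at $\xi$ of the Euler vector and $y\cdot\xi$ equals $\pm\xi(y)$.

Let $X$ be the flag variety and $\phi:T^*X\to\g^*$ the moment map. The fibers of $\phi$ over $\OO$ have dimension $\dim X-\frac12\dim\OO$, and a subvariety of $\phi^{-1}(\OO)$ is isotropic if and only if its image is isotropic in $\OO$, see~\cite[Section~3.3]{CG}.

\subsection{Holonomic modules}
For $x\in X$ let $\bb_x\supset\n_x$ be the corresponding Borel subalgebra and its nilradical. Let $W$ be the Weyl group. For a simple reflection $s$ let $p_s$ be the corresponding $\mathbb P^1$-fibration of $X$. We follow the conventions of~\cite{Mi}. A weight $\lambda$ defines a central quotient $U_\lambda$ of $U$, a sheaf $\mathcal D_\lambda$ with $\mathcal D_{-\rho}=\mathcal D_X$, and a localization functor $\Loc_\lambda$. We use the following facts.

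(L1) For antidominant $\lambda$ the functor $H^0(X,\cdot)$ is exact on $\mathcal D_\lambda$-modules and sends a simple module to a simple module or to 0. If $\lambda$ is also regular then it is an equivalence with inverse $\Loc_\lambda$, and $U_\lambda$ has finite global dimension~\cite{BB1,Mi}.

(L2) Let $\lambda$ be regular and antidominant, and let $M$ be a $U_\lambda$-module. The derived fiber of $L\Loc_{w\lambda}M$ at $x$ is $H_\bullet(\n_x,M)_{w\lambda+\rho}$. Moreover, $L\Loc_{w\lambda}M$ is obtained from $\Loc_\lambda M$ by composing the intertwining functors $LI_s$ along a reduced word for $w$. These functors preserve (regular) holonomicity. The derived fiber of $LI_s\mathcal M$ at $x$ is the de Rham cohomology, shifted by one, of the derived restriction of $\mathcal M$ to the affine line $p_s^{-1}(p_s(x))\setminus\{x\}$. See~\cite{BB2} and~\cite[Chapter~3]{Mi}.

(L3) If $M\ne0$ is a finitely generated $U_\lambda$-module then $M/\n_xM\ne0$ for all $x$ in a dense open subset of $X$~\cite{BB2}.

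(L4) If $\lambda$ is regular and antidominant then $\Var(M)$ is the image under $\phi$ of the singular support of $\Loc_\lambda M$~\cite{BoB}.

We call a $\g$-module {\it (regular) holonomic} if it has finite length and each of its simple subquotients is the space of sections of a (regular) holonomic $\mathcal D_\lambda$-module with $\lambda$ antidominant. Both classes are closed under tensoring with finite-dimensional modules. Highest weight modules are regular holonomic, and so are the quotients of $U_\lambda$ regarded as $\g\oplus\g$-modules, since their localizations are equivariant for a group with finitely many orbits.

\subsection{Cells}\label{SScell}
Let $\lambda$ be regular and antidominant, with integral Weyl group $W_\lambda$. The {\it projective functors} on the modules of generalized central character $\lambda$ are the direct summands of the functors $E\otimes\cdot$ followed by the projection to $\lambda$, where $E$ is finite-dimensional with weights in the root lattice. Their split Grothendieck ring is $\mathbb Z[W_\lambda]$. The wall-crossing functor $\theta_s$ of a simple reflection $s$ of $W_\lambda$ has class $1+s$.

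Let $\mathcal H$ be the category of Harish-Chandra bimodules with adjoint weights in the root lattice, right central character $\lambda$ and left generalized central character $\lambda$. Every object of $\mathcal H$ has a resolution by bimodules $\theta(U_\lambda)$ with $\theta$ a projective functor. These are projective as right $U_\lambda$-modules, and $\theta(U_\lambda)\otimes_{U_\lambda}M=\theta(M)$. The $W_\lambda$-module $K_0(\mathcal H)$ is free with generator $[U_\lambda]$. For all this see~\cite{BG}.

The indecomposable projective functors and the simple objects of $\mathcal H$ are both indexed by $W_\lambda$, so each has a two-sided cell. The cell of a simple bimodule depends only on its left annihilator $I$, and we denote it by $c(I)$. We order the cells so that the identity element is minimal. The functors in the cells $\ge c$ span a two-sided ideal of $\mathbb Q[W_\lambda]$. Hence there are orthogonal central idempotents $\eps_c$ with sum 1 such that this ideal is generated by $\sum_{c'\ge c}\eps_{c'}$. We use the following standard facts, see~\cite{Ja} and~\cite[Chapter~5]{Lu}.

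(C1) If $I'\supset I$ then $c(I')\le c(I)$. If $c(I')<c(I)$ then $\dim\OO_{I'}<\dim\OO_I$.

(C2) If $c(I')=c(I)$ then $I'$ is a minimal prime over $\Ann\theta(U/I)$ for some projective functor $\theta$.

(C3) An indecomposable projective functor in the cell $c$ kills $U/I$ unless $c\le c(I)$.

(C4) The class $\eps_c[U_\lambda]$ is a rational combination of simple bimodules in the cells $\le c$.

(C5) Let $I$ be a primitive ideal with arbitrary central character. Then there is a primitive ideal $I^\sharp$, with regular central character differing from that of $I$ by an integral weight, such that $\OO_{I^\sharp}=\OO_I$. Moreover, for translation functors $T$ and $T'$ we have $I=\Ann T(U/I^\sharp)$, and $I^\sharp$ is a minimal prime over $\Ann T'(U/I)$.

Note that (C4) follows from (C3). The span of the simple bimodules in the cells $\le c$ lies in $\sum_{c'\le c}\eps_{c'}K_0(\mathcal H)_{\mathbb Q}$, and the two spaces have the same dimension.

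\subsection{Constructible functions}
Let $\Fun(X)$ be the space of $\mathbb Q$-valued constructible functions on $X$. All integrals are taken with respect to the Euler characteristic. The group $W$ acts on $\Fun(X)$ by
$$(sf)(x):=-\int_{p_s^{-1}(p_s(x))\setminus\{x\}}f\qquad(s\text{ a simple reflection}).$$
The characteristic cycle map $\CC$ identifies $\Fun(X)$ with the space of conic Lagrangian cycles in $T^*X$. It sends the Euler obstruction ${\rm Eu}_Y$ of a subvariety $Y$ to $\pm[\overline{T^*_YX}]$.

(F1) Let $\mathcal M$ be a regular holonomic $\mathcal D_\lambda$-module and let $f(x)$ be the Euler characteristic of its derived fiber at $x$. Then $\CC(f)$ is the characteristic cycle of $\mathcal M$. On an affine line, the integral of the analogous function is the Euler characteristic of de Rham cohomology. These are the local and global index theorems, see~\cite{HTT}.

(F2) Let $\mathcal Z$ be a closed conic subset of the nilpotent cone. The functions $f$ with $\CC(f)$ supported on $\phi^{-1}(\mathcal Z)$ form a $W$-submodule, and $\CC$ maps it $W$-equivariantly to $H^{BM}_{2\dim X}(\phi^{-1}(\mathcal Z))$. Here the Springer action is normalized so that the zero orbit gives the sign representation. See~\cite{G1,R} and~\cite[Section~9]{SV}.

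(F3) If $\lambda$ is integral then $\eps_{c(I)}$ acts as the identity on the Springer representation attached to $\OO_I$ and the trivial local system~\cite{BoB,Jo}.

Finally, we say that a $K$-orbit $Kx\subset X$ is {\it $(\lambda,\chi)$-integral} if the character $\lambda+\rho-\chi$ of $\kk\cap\bb_x$ is the differential of a character of the identity component of the stabilizer $K_x$.

\subsection{The Hecke algebra}\label{SShecke}
Let $K$ be reductive. The $(\g,K,\chi)$-modules are the nondegenerate modules over the Hecke algebra $R$ of the pair~\cite[Chapter~I]{KV}. (For $\chi\ne0$, embed $\kk$ into $\g\oplus\kk/[\kk,\kk]$ by $y\mapsto(y,-y)$ and specialize the second summand at $\chi$.) The algebra $R$ is a $U$-bimodule, and its two-sided ideals are subbimodules. We have $R=\bigoplus_Ve_VR$, where $V$ runs over the simple $K$-modules and the idempotent $e_V$ acts as the projector to the $V$-isotypic component. Each $e_VR$ is a finitely generated right $U$-module. The {\it Bernstein functor} is $\Pi(N):=R\otimes_UN$.

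The ideal $\Ann_RM$ determines $\Ann_UM$ and the set of $K$-types of $M$. If $M$ is simple and admissible then it determines $M$. Indeed, if $0<\dim e_VM<\infty$ then $e_V(R/\Ann_RM)e_V={\rm End}(e_VM)$ has only one simple module.

\section{Main theorems}\label{Smain}
\begin{theorem}\label{Tmain}
Let $\kk$ be an algebraic subalgebra of $\g$ and let $I$ be a primitive ideal of $U$ with integral central character. The following conditions are equivalent:

(1) $I$ is the annihilator of a simple $(\g,\kk)$-module,

(2) $\OO_I$ contains a $K$-stable conic Lagrangian subvariety.

\noindent The implication (1)$\Rightarrow$(2) holds for every central character.
\end{theorem}

For a general central character the orbit alone does not decide the question. The criterion is as follows.

\begin{theorem}\label{Tgen}
Let $\chi$ be toral, let $\lambda$ be regular and antidominant, and let $I$ be a primitive ideal with central character $\lambda$. The following conditions are equivalent:

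(1) $I$ is the annihilator of a $(\g,K,\chi)$-module,

(2) $I$ is the annihilator of a simple regular holonomic $(\g,K,\chi)$-module,

(3) there is a $(\lambda,\chi)$-integral $K$-orbit $Q\subset X$ whose indicator function satisfies $\eps_{c(I)}{\bf 1}_Q\ne0$.

\noindent For an ideal $I$ with singular central character, conditions (1) and (2) are equivalent to condition (3) for $I^\sharp$.
\end{theorem}

For reductive $K$ one can keep track of the finer annihilator $\Ann_RM$.

\begin{theorem}\label{Tsub}
Let $K$ be reductive and fix $\chi$ and a central character $\lambda$. There is a dense open subset $X^\circ\subset X$ with the following property. For every $x\in X^\circ$ and every simple $(\g,K,\chi)$-module $M$ with central character $\lambda$, there are a Verma module $\Delta$ for $\bb_x$ and a simple subquotient $M'$ of $\Pi(\Delta)$ such that
$$\Ann_RM'=\Ann_RM.$$
The module $M'$ is regular holonomic and has the same $K$-types as $M$. If $M$ is admissible then $M'\cong M$.
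\end{theorem}

For $K=\{1\}$ this is Duflo's theorem~\cite{D}. For a symmetric pair and $x$ in the open $K$-orbit, the modules $\Pi(\Delta)$ give the principal series, and we recover the subquotient theorem~\cite{HC}.

\begin{corollary}\label{Crich}
Let $I$ have integral central character and let $\OO_I$ be a Richardson orbit (for $\g=\mathfrak{sl}(n)$ every orbit is). Then $I$ is the annihilator of a simple $(\g,\kk)$-module if and only if $\OO_I\cap\kk^\bot\ne\emptyset$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{Tmain}. Conversely, for a suitable parabolic subgroup $P$ the moment map of $T^*(G/P)$ is a finite symplectic covering over $\OO_I$. A point of $\OO_I\cap\kk^\bot$ lifts to a covector conormal to a $K$-orbit in $G/P$. The image of the conormal bundle of this orbit gives the required Lagrangian subvariety.
\end{proof}

The next corollary supplies the existence statement that goes with the main theorem of~\cite{P2}.

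\begin{corollary}
Let $K$ be reductive and let $I$ have integral central character. Then $I$ is the annihilator of a simple bounded $(\g,\kk)$-module if and only if $\OO_I$ is $K$-coisotropic and $\dim(\OO_I\cap\kk^\bot)=\frac12\dim\OO_I$.
\end{corollary}
\begin{proof}
By~\cite[Theorem~3.1]{P2} we may assume that $\OO_I$ is $K$-coisotropic, and then every simple $(\g,\kk)$-module with annihilator $I$ is bounded. By~\cite[Lemma~5.4]{P2}, whose proof uses only coisotropy, $\mathbb C[\overline{\OO_I}\cap\kk^\bot]^K$ is finite-dimensional. Hence $\OO_I\cap\kk^\bot$ lies in the null-cone of $K$, and so it is isotropic~\cite[Theorem~2.2]{P1}. Its components are conic and $K$-stable. Thus condition (2) of Theorem~\ref{Tmain} is equivalent to the equality of dimensions.
\end{proof}

\begin{corollary}
Let $K$ be reductive. Every primitive ideal of $U^K$ is the annihilator of a simple subquotient of the $U^K$-module $H_0(\kk,\Delta\otimes\Delta')$, where $\Delta$ and $\Delta'$ are Verma modules for suitable Borel subalgebras of $\g$ and $\kk$.
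\end{corollary}
\begin{proof}
The proof of Theorem~\ref{Tsub} works without change for reductive $\g$. Apply it to the diagonal pair $(\g\oplus\kk,K)$ with $\chi=0$. If $e$ is the idempotent of the trivial $K$-type then $eRe\cong U^K$~\cite{LM} and $e\Pi(N)=H_0(\kk,N)$. Every simple $eRe$-module has the form $eM$ with $M$ simple. The module $eM'$ is then simple and has the same annihilator.
\end{proof}

\begin{Ex}
(a) Let $\kk$ be the diagonal in $\g=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. The regular nilpotent orbit contains the invariant Lagrangian subvariety $\{(\xi,-\xi)\}$, but there are no $(\g,\kk)$-modules with generic central character. So integrality is needed in Theorem~\ref{Tmain}.

(b) Let $\kk$ be a long root $\mathfrak{sl}(2)$ in $\g=\mathfrak{sp}(4)$ and let $\OO$ be the minimal orbit. Then $\OO\cap\kk^\bot$ is a symplectic surface in the four-dimensional orbit $\OO$. Hence $\OO$ is not attached to any simple $(\g,\kk)$-module, although it meets $\kk^\bot$.
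\end{Ex}

We leave two questions open. We do not know whether Corollary~\ref{Crich} holds without the Richardson assumption. Nor do we decide in general when the module in Theorem~\ref{Tmain} can be chosen admissible.

\section{Zuckerman functors}
We first show how to move between primitive ideals.

\begin{lemma}\label{Ltr}
Let $I,I'$ be primitive ideals and let $F$ be a projective or translation functor such that $I'$ is a minimal prime over $\Ann F(U/I)$. If $I$ is the annihilator of a $(\g,K,\chi)$-module then so is $I'$. The same holds for simple (regular) holonomic $(\g,K,\chi)$-modules.
\end{lemma}
\begin{proof}
Let $\Ann M=I$. Then $M$ is a quotient of a sum of copies of $U/I$, and $U/I$ embeds into a product of copies of $M$. On $U/I$-modules the functor $F$ is exact and commutes with sums and products. Hence $\Ann F(M)=\Ann F(U/I)$.

Since $U$ is noetherian, $F(M)$ has a finite filtration whose quotients $N_i$ are killed by prime ideals $P_i\supset\Ann F(M)$. If $M$ is holonomic we take a composition series. A product of the ideals $\Ann N_i$ kills $F(M)$ and so lies in $I'$. Thus $P_i\subset\Ann N_i\subset I'$ for some $i$, and the minimality of $I'$ gives $\Ann N_i=I'$.
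\end{proof}

We use the Duflo--Vergne model of the Zuckerman functors, which makes sense for any $K$, see~\cite{DV,MP}. For a $\g$-module $N$ regard $\mathbb C[K]\otimes N$ as a space of maps $F:K\to N$. The formulas
$$(u\cdot F)(k):=(\Ad(k)u)F(k),\qquad (y*F)(k):=(y-\chi(y))F(k)-\tfrac{d}{dt}F(\exp(ty)k)|_{t=0}$$
define commuting actions of $U$ and $\kk$. We put
$$\Gamma^i(N):=H^i(\kk,\mathbb C[K]\otimes N).$$
The group $K$ acts on this space by right translations, and Cartan's homotopy formula shows that $\Gamma^i(N)$ is a $(\g,K,\chi)$-module. The following properties are immediate from the definition.

$\bullet$ The functors $\Gamma^i$ give long exact sequences, commute with direct sums, and vanish for $i>\dim K$.

$\bullet$ $\Ann\Gamma^i(N)\supset\Ann N$, because two-sided ideals of $U$ are $\Ad$-stable.

$\bullet$ $\Gamma^0(M)\cong M$ if $M$ is a $(\g,K,\chi)$-module.

\noindent If $K$ is reductive then $\Gamma^{\dim K}\cong\Pi$, since $R\cong\mathbb C[K]\otimes_{\Ue(\kk)}U$~\cite{KV}.

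The next lemma is well known, see~\cite{MP} and~\cite[Section~6]{Ki}.

\begin{lemma}\label{Lhol}
If $N$ is holonomic then so is $\Gamma^i(N)$. If $N$ is regular holonomic and $\chi$ is toral then $\Gamma^i(N)$ is regular holonomic.
\end{lemma}
\begin{proof}
By the long exact sequences we may assume that $N=H^0(X,\mathcal N)$ with antidominant twist. Pull $\mathcal N$ back along the action map $K\times X\to X$ and tensor it with the rank one connection $d+\chi$ on $K$. This connection is regular if $\chi$ is toral. The global sections of the result are $\mathbb C[K]\otimes N$, and those of its de Rham complex along $K$ form the standard complex computing $\Gamma^i(N)$. By (L1), the modules $\Gamma^i(N)$ are the global sections of the cohomology sheaves of its direct image to $X$. All these operations preserve (regular) holonomicity.
\end{proof}

\begin{proposition}\label{Phol}
Suppose that a primitive ideal $I$ is the annihilator of a $(\g,K,\chi)$-module $M$. Then $I$ is the annihilator of a simple holonomic $(\g,K,\chi)$-module, which can be chosen regular if $\chi$ is toral.
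\end{proposition}
\begin{proof}
By (C5) and Lemma~\ref{Ltr} we may assume that the central character $\lambda$ is regular. The algebra $A:=U/I$ is prime and has finite length as a bimodule. So it has a least nonzero ideal $S$, and $S^2=S$. In particular, the class of $A$-modules killed by $S$ is closed under extensions.

We claim that $S\Gamma^i(A)\ne0$ for some $i$. Assume the contrary. For any $A$-module $N$ choose an exact sequence $0\to N'\to N''\to N\to0$ with $N''$ free. The exact sequences
$$\Gamma^i(N'')\to\Gamma^i(N)\to\Gamma^{i+1}(N')$$
show, by descending induction on $i$, that $S\Gamma^i(N)=0$ for all $i$ and $N$. This is false for $\Gamma^0(M)=M$, and the claim follows.

Right multiplication on $A$ makes $\Gamma^i(A)$ an $A$-bimodule. Lemma~\ref{Lhol}, applied to $K\times\{1\}\to G\times G$, shows that it is a (regular) holonomic $\g\oplus\g$-module. Choose a simple subquotient $E$ of this bimodule with $SE\ne0$. Then $SE=E$.

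By (L3) for $\g\oplus\g$ there is $x\in X$ such that the left module
$$N:=E/E\n_x$$
is nonzero. It is a $(\g,K,\chi)$-module killed by $I$, and $SN=N$. Let $(\lambda,\lambda')$ be an antidominant weight giving the central character of $E$. Under the action of $\bb_x/\n_x$ the module $N$ is a finite direct sum of weight spaces. The localization of each of them is the restriction to $X\times\{x\}$ of $\Loc_{(\lambda,w\lambda')}E$ for some $w\in W$. By (L2), $N$ is (regular) holonomic.

Let $M'$ be a simple quotient of $N$. Then $SM'=M'$. So the annihilator of $M'$ in $A$ does not contain $S$, and therefore it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsub}]
By Lemma~\ref{Lhol} for $\g\oplus\g$, the quotient $R_\lambda:=\Pi(U_\lambda)$ of $R$ has finite length as a bimodule. Put $J:=\Ann_RM$ and $A:=R/J$. This is a prime quotient of $R_\lambda$, so it has a least nonzero ideal $S$, and $S^2=S$. The ideal $J$ is the left annihilator of the composition factor $S$ of $R_\lambda$. Hence there are only finitely many such $J$, and it suffices to find $X^\circ$ for one of them.

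Choose $V$ with $e_VS\ne0$. The right $U$-module $e_VS\subset e_VA$ is finitely generated and is a direct summand of $S$. By (L3), the left module $N:=S/S\n_x$ is nonzero for all $x$ in a dense open set. We have $SN=N$.

Consider the natural map $\iota:N\to A/A\n_x$. Its kernel is killed by $S$, because
$$S\cdot(S\cap A\n_x)\subset S\n_x.$$
Hence $\iota(N)\ne0$, and $S\iota(N)=\iota(N)$.

The module $A/A\n_x$ is a quotient of $\Pi(U_\lambda/U_\lambda\n_x)$. The module $U_\lambda/U_\lambda\n_x$ has a finite filtration by quotients of Verma modules for $\bb_x$, and $\Pi$ is right exact. Therefore $\iota(N)$ is regular holonomic by Lemma~\ref{Lhol}, and each of its composition factors is a subquotient of some $\Pi(\Delta)$. A simple quotient $M'$ of $\iota(N)$ satisfies $JM'=0$ and $SM'=M'$. Thus $\Ann_RM'=J$. The remaining assertions follow from Subsection~\ref{SShecke}.
\end{proof}

\section{Coherent continuation}
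In this section $\lambda$ is regular and antidominant, and $\chi$ is toral. Let $\KK$ be the rational Grothendieck group of regular holonomic $(\g,K,\chi)$-modules with generalized central character $\lambda$. It is usually infinite-dimensional. Projective functors make it a $W_\lambda$-module. For a simple module $M$ we put $c(M):=c(\Ann M)$, and we denote by $\KK_{\le c}$ the span of the simple modules with $c(M)\le c$.

For Harish-Chandra modules, results of the following kind can be found in~\cite{BV,BMSZ}.

\begin{lemma}\label{Lcell}
Let $[M]\in\KK$ be the class of a simple module. Then

(a) $\eps_c[M]=0$ unless $c\le c(M)$,

(b) $\eps_c[M]\in\KK_{\le c}$.
\end{lemma}
\begin{proof}
The element $\eps_c$ is a combination of projective functors in the cells $\ge c$. If $c\not\le c(M)$ then all of them kill $U/\Ann M$ by (C3), and hence they kill $M$. This proves (a).

For $B\in\mathcal H$ put
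$$\tau(B):=\sum_i(-1)^i[\Tor_i^{U_\lambda}(B,M)].$$
The sum is finite by (L1). Resolving $B$ by bimodules $\theta(U_\lambda)$, we see that each term is a subquotient of some $\theta(M)$. So $\tau$ is a well-defined map $K_0(\mathcal H)_{\mathbb Q}\to\KK$. It commutes with projective functors, and $\tau(U_\lambda)=[M]$. Hence $\eps_c[M]=\tau(\eps_c[U_\lambda])$.

The left annihilator of $B$ kills $\Tor_i^{U_\lambda}(B,M)$. By (C1), we have $\tau(B)\in\KK_{\le c}$ for every simple $B$ in a cell $\le c$. Now (b) follows from (C4).
\end{proof}

Define a linear map $\KK\to\Fun(X)$, $\kappa\mapsto f_\kappa$, by its values on simple modules:
$$f_M(x):=\sum_i(-1)^i\dim H_i(\n_x,M)_{\lambda+\rho}.$$
By (L2), $f_M(x)$ is the Euler characteristic of the derived fiber of $\Loc_\lambda M$ at $x$.

\begin{lemma}\label{Leq}
The map $\kappa\mapsto f_\kappa$ is $W_\lambda$-equivariant.
\end{lemma}
\begin{proof}
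For a module $N$ with finite-dimensional $\n_x$-homology put $\ch_xN:=e^{-\rho}\sum_i(-1)^i\ch H_i(\n_x,N)$, using generalized weight spaces. By (L2) and (F1), the functor $LI_s$ acts on the Euler characteristics of fibers as the reflection $s$ acts on $\Fun(X)$. Therefore
$$\ch_xM=\sum_{w\in W}(wf_M)(x)\,e^{w\lambda}.$$

A finite-dimensional module $E$ has a $\bb_x$-stable complete flag, so $\ch_x(E\otimes N)=\ch E\cdot\ch_xN$. By the Casselman--Osborne lemma, the projection to a generalized central character $\nu$ retains exactly the exponents in $W\nu$. Thus translation functors act on $\ch_x$ by the same formulas as on the classes of Verma modules. In particular, for a simple reflection $s$ of $W_\lambda$ the functor $\theta_s$ replaces $e^{w\lambda}$ by $e^{w\lambda}+e^{ws\lambda}$. Comparing the coefficients of $e^\lambda$, we get $f_{\theta_sM}=(1+s)f_M$.
\end{proof}

\begin{lemma}\label{Lorb}
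(a) Each $f_\kappa$ is $K$-invariant and vanishes outside the $(\lambda,\chi)$-integral orbits.

(b) If $Q$ is a $(\lambda,\chi)$-integral orbit then ${\bf 1}_Q=f_\kappa$ for some $\kappa\in\KK$.

(c) Let $f\in\Fun(X)$ be $K$-invariant and let $a\in\mathbb Q[W]$. If $af\ne0$ then $a{\bf 1}_Q\ne0$ for some $K$-orbit $Q$ on which $f$ does not vanish.
\end{lemma}
\begin{proof}
(a) For a simple module $M$ the group $K$ permutes the spaces $H_i(\n_x,M)_{\lambda+\rho}$. The stabilizer $K_x$ acts on such a space rationally, with differential $\lambda+\rho-\chi$.

(b) Let $Q=Kx$. Inducing from the identity component, we obtain a nonzero finite-dimensional $K_x$-module with differential $\lambda+\rho-\chi$. As in~\cite{BB1}, it defines a homogeneous twisted connection $\mathcal L$ on $Q$, which is regular because $\chi$ is toral. The global sections of the cohomology sheaves of its direct image to $X$ are regular holonomic $(\g,K,\chi)$-modules. By base change, their alternating sum has the function $\pm{\rm rk}(\mathcal L){\bf 1}_Q$.

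(c) By Rosenlicht's theorem, the set $\{f\ne0\}$ is a finite disjoint union of $K$-stable subvarieties with geometric quotients $Y_j\to B_j$. Write $Q_b$ for the orbit over $b\in B_j$. The operator $a$ is given by a constructible kernel on $X\times X$. Fubini's theorem gives
$$(af)(x)=\sum_j\int_{b\in B_j}f(Q_b)\,(a{\bf 1}_{Q_b})(x),$$
and the assertion follows.
\end{proof}

\section{Proof of Theorems~\ref{Tmain} and~\ref{Tgen}}
By (C5) and Lemma~\ref{Ltr}, conditions (1) and (2) of Theorem~\ref{Tgen} do not change when $I$ is replaced by $I^\sharp$. By Proposition~\ref{Phol} the same is true for condition (1) of Theorem~\ref{Tmain}. So we assume that $I$ has central character $\lambda$, with $\lambda$ regular and antidominant. We put $c:=c(I)$ and $\OO:=\OO_I$. Both theorems will follow from three propositions.

\begin{proposition}\label{P1}
Let $M$ be a simple holonomic $(\g,K,\chi)$-module with annihilator $I$. Then some component of $\Var(M)\cap\OO$ is a $K$-stable conic Lagrangian subvariety of $\OO$.
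\end{proposition}

\begin{proposition}\label{P2}
For toral $\chi$, conditions (2) and (3) of Theorem~\ref{Tgen} are equivalent.
\end{proposition}

\begin{proposition}\label{P3}
Suppose that $\lambda$ is integral and that $\OO$ contains a $K$-stable conic Lagrangian subvariety $Z$. Then $\eps_c{\bf 1}_Q\ne0$ for some $K$-orbit $Q\subset X$.
\end{proposition}

Indeed, Theorem~\ref{Tgen} follows from Propositions~\ref{Phol} and~\ref{P2}. The implication (1)$\Rightarrow$(2) of Theorem~\ref{Tmain} follows from Propositions~\ref{Phol} and~\ref{P1}, which allow any $\lambda$ and $\chi$. If $\lambda$ is integral then every orbit is $(\lambda,0)$-integral, so the converse follows from Propositions~\ref{P3} and~\ref{P2}.

\begin{proof}[Proof of Proposition~\ref{P1}]
The singular support of $\Loc_\lambda M$ is Lagrangian, so all its subvarieties are isotropic. By (L4), the intersection of $\Var(M)$ with any nilpotent orbit $\OO'$ is isotropic in $\OO'$, and thus has dimension at most $\frac12\dim\OO'$. On the other hand $\Var(M)\subset\overline\OO$, and Gabber's inequality~\cite[Theorem~9.11]{KL} gives
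$$\dim\Var(M)\ge\tfrac12\dim\OO.$$
Hence $\Var(M)\cap\OO$ has a Lagrangian component. It is conic and $K$-stable, because $\Var(M)$ is stable under the connected group $K\times\mathbb C^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Assume (2), and let $M$ be the corresponding module. By Lemma~\ref{Lcell},
$$[M]-\eps_c[M]=\sum_{c'<c}\eps_{c'}[M]\in\sum_{c'<c}\KK_{\le c'}.$$
By (C1), the associated varieties of the simple modules occurring on the right do not meet $\OO$. By (L4) and (F1), the cycles $\CC(f_M)$ and $\CC(f_{\eps_c[M]})$ therefore agree on all components which meet $\phi^{-1}(\OO)$. Proposition~\ref{P1} shows that $\CC(f_M)$ has such a component. Using Lemma~\ref{Leq} we obtain
$$\eps_cf_M=f_{\eps_c[M]}\ne0.$$
Now (3) follows from parts (a) and (c) of Lemma~\ref{Lorb}.

Assume (3). By Lemma~\ref{Lorb}(b) we have ${\bf 1}_Q=f_\kappa$ for some $\kappa\in\KK$, and $\eps_c\kappa\ne0$ by Lemma~\ref{Leq}. By Lemma~\ref{Lcell}(b), the class $\eps_c\kappa$ is a combination of simple modules $M$ with $c(M)\le c$. It is fixed by $\eps_c$, while $\eps_c$ kills the modules with $c(M)<c$ by Lemma~\ref{Lcell}(a). Hence $c(M)=c$ for one of these modules. Now (2) follows from (C2) and Lemma~\ref{Ltr}.
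\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
Put $n:=\dim X$. Let $\mathcal Z$ be the closure of $Z$ in $\g^*$ and let $Z^\circ$ be the smooth locus of $Z$, which is open in $\mathcal Z$. Denote by $\mathcal F$ the space of $K$-invariant functions $f\in\Fun(X)$ with $\CC(f)$ supported on $\phi^{-1}(\mathcal Z)$. By (F2), restriction of cycles gives a map of $W$-modules
$$r:\mathcal F\to H^{BM}_{2n}(\phi^{-1}(Z^\circ)).$$

We claim that $r$ is surjective. We have $\dim\phi^{-1}(Z^\circ)=\frac12\dim\OO+(n-\frac12\dim\OO)=n$, so the $n$-dimensional components of $\phi^{-1}(Z^\circ)$ form a basis of the target. Each of them is isotropic, because $Z$ is. It is also conic and $K$-stable, because $K\times\mathbb C^*$ is connected. Therefore its closure is $\overline{T^*_YX}$ for a closed $K$-stable subvariety $Y\subset X$. The function ${\rm Eu}_Y$ belongs to $\mathcal F$, and $r$ sends it to this component up to sign. This proves the claim.

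Fix $\xi\in Z^\circ$. The map $\phi$ is a locally trivial fibration over $\OO$, so the target of $r$ is the $W$-module
$$H_{\rm top}(\phi^{-1}(\xi))^{\pi_1(Z^\circ)}\supset H_{\rm top}(\phi^{-1}(\xi))^{\pi_1(\OO)}.$$
The smaller space is the Springer representation attached to $\OO$ and the trivial local system. It is nonzero, and $\eps_c$ acts on it as the identity by (F3). Hence $\eps_cf\ne0$ for some $f\in\mathcal F$, and Lemma~\ref{Lorb}(c) finishes the proof.
\end{proof}

\end{document}
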